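\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\go}{\mathfrak{o}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dG}{d_\Gamma}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sublinearly Morse boundaries and the short sides of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Incerti-Medici and Zalloum showed that the sublinearly Morse boundary of a cocompact $\CAT$ cube complex with a factor system admits a continuous injection into the boundary of a hyperbolic graph. We give a short proof which uses only medians and the definition of a sublinearly Morse ray. Our graph is obtained by collapsing the short side of every rectangle. The argument needs neither a factor system nor a group action, it applies to every sublinear function, and the hyperbolicity constant is universal.
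\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

The Gromov boundary of a hyperbolic group is a quasi-isometry invariant, whereas the visual boundary of a $\CAT$ space is not \cite{CK}. One recovers an invariant by keeping only the directions which look hyperbolic. Given a sublinear function $\kappa$, Qing and Rafi \cite{QR} do so with the \emph{$\kappa$-Morse} rays. These are the rays from which a quasi-geodesic detour can stray only by a multiple of $\kappa$. They form the \emph{$\kappa$-Morse boundary} $\partial_\kappa X$, which is written $\partial_\kappa G$ when a group $G$ acts geometrically on $X$.

Incerti-Medici and Zalloum \cite[Theorem 1.1]{IZ} proved that, for a cocompact $\CAT$ cube complex with a factor system, a single hyperbolic graph sees all of these directions. The purpose of this paper is to give an elementary proof of their theorem, in the following stronger form.

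\begin{theorem}\label{thm:main}
Let $X$ be a proper, finite-dimensional $\CAT$ cube complex. There are a $9$-hyperbolic graph $\Gamma$, depending only on $X$, and a coarsely Lipschitz projection $p:X\to\Gamma$ with the following properties for every sublinear function $\kappa$.
\begin{enumerate}
\item If $b$ is a $\kappa$-Morse geodesic ray, then $p\circ b$ is an infinite unparameterized quasi-geodesic, with constants depending only on $\dim X$.
\item Sending $b$ to the endpoint of $p\circ b$ defines a continuous injection $\partial_\kappa X\to\partial\Gamma$.
\end{enumerate}
If $X$ is the universal cover of the Salvetti complex of a right-angled Artin group, then $\Gamma$ is quasi-isometric to the contact graph of $X$, and (1) and (2) hold with the contact graph in place of $\Gamma$.
\end{theorem}

A $\CAT$ cube complex on which a group $G$ acts geometrically is proper and finite-dimensional, and $\partial_\kappa G=\partial_\kappa X$. So Theorem \ref{thm:main} contains \cite[Theorem 1.1]{IZ}. The automorphism group of $X$ acts on $\Gamma$, and $p$ is coarsely equivariant.

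\subsection{Sketch of the proof of Theorem \ref{thm:main}}

The graph $\Gamma$ has the same vertices as $X$. Roughly, we join $x$ to $y$ when the pair $x,y$ is parallel to the short side of a rectangle. Only the ratio of the two sides matters, so no constant has to be extracted from $X$. There are three steps.

\begin{enumerate}
\item A vertex of the interval $[x,y]$ is joined to $[x,z]$ and to $[y,z]$ by two sides of one rectangle. One of these sides is the short one, so triangles of intervals are $1$-thin in $\Gamma$. It follows that $\Gamma$ is hyperbolic and that its metric is additive along geodesics of $X$, up to an error of $3$. This is Proposition \ref{prop:hyperbolic}.

\item If a ray has bounded image in $\Gamma$, then its initial segment of length $t$ is covered by boundedly many edges of $\Gamma$. One of them spans a rectangle whose sides are both comparable to $t$. The Morse property forces the ray to pass sublinearly close to all four corners. However, a geodesic cannot visit all four quadrants of a pair of hyperplanes. This is Proposition \ref{prop:unbounded}.

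\item If two $\kappa$-Morse rays have the same endpoint in $\partial\Gamma$, then medians provide distant points which are sublinearly close to both. Convexity of the $\CAT$ metric makes the rays equal, and the same convexity estimate gives continuity. These are Lemmas \ref{lem:injective} and \ref{lem:continuous}.
\end{enumerate}

\subsection{History of the theorem and of the construction}

Sublinearly Morse boundaries extend the contracting boundary of Charney and Sultan \cite{CS}. The proof in \cite{IZ} rests on four earlier results:
\begin{itemize}
\item the equivalence of the $\kappa$-Morse and $\kappa$-contracting properties \cite{QR};
\item the description of $\kappa$-contracting rays by well-separated hyperplanes \cite{MQZ};
\item the hyperbolicity of Genevois's well-separation metrics \cite{GenHyp};
\item Genevois's uniform bound on well-separation in the presence of a factor system (see \cite{MQZ}).
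\end{itemize}
It then replaces a well-separation metric by a bilipschitz graph, and obtains injectivity from estimates on the hyperplanes of \cite{MQZ}. None of these steps is used here, and our graph is defined differently.

Later, Durham and Zalloum \cite{DZ} treated hierarchically hyperbolic spaces with unbounded products, by combining well-separated hyperplanes with cubical models. Vest \cite{Vest} treated all proper $\CAT$ spaces, under the assumption that $\kappa^4$ is sublinear. His proof goes through contraction, an analogue of \cite{MQZ} for curtains, and the curtain model of Petyt, Spriano and Zalloum \cite{PSZ}. Cocompact cube complexes without a factor system exist by work of Shepherd \cite{She}. For those complexes and arbitrary $\kappa$, we have not found Theorem \ref{thm:main} in the literature.

Several of the ideas we use have precedents. Genevois \cite[Theorem 4.1]{GenCone} showed that a cone-off which kills flat rectangles is hyperbolic, and Lemma \ref{lem:thin} is a version of his rectangle argument. Coning off by a rule which compares length with width is the idea behind Zbinden's contraction space \cite{Zb}, of which $\Gamma$ is a cubical relative. The use of gates and medians to control auxiliary hyperbolic metrics appears in \cite{GenHyp,PZ}. The continuity argument is a condensed form of the one in \cite{IZ}. Section \ref{sec:raag} is in the spirit of the star metric of Kim and Koberda \cite{KK}. What we add is Definition \ref{def:graph} and the direct arguments for unboundedness and injectivity which it allows.

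\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes definitions and lists the standard facts we need. In Section \ref{sec:graph} we construct $\Gamma$ and show that it is hyperbolic. Section \ref{sec:embedding} proves parts (1) and (2) of Theorem \ref{thm:main}, and Section \ref{sec:raag} proves the statement about contact graphs.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a proper $\CAT$ cube complex of dimension $n$, where $1\le n<\infty$, and $d$ is its $\CAT$ metric. Rays start at a fixed point $\go\in X$, and $\|x\|=d(\go,x)$.

\subsection{CAT(0) and hyperbolic geometry}

Let $b,c$ be geodesic rays and let $x\ne\go$. The triangle inequality gives $d(x,b(\|x\|))\le 2d(x,b)$, and likewise for $c$. By convexity of the metric \cite[Proposition II.2.2]{BH},
\begin{equation}\label{eq:convex}
d(b(t),c(t))\le \frac{2t}{\|x\|}\big(d(x,b)+d(x,c)\big)\qquad\text{for }0\le t\le\|x\|.
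\end{equation}

The \emph{Gromov product} in a connected graph $\Gamma$ is $\gp xy_o=\frac12(\dG(o,x)+\dG(o,y)-\dG(x,y))$. The graph is \emph{$\delta$-hyperbolic} if $\gp xy_o\ge\min\{\gp xz_o,\gp yz_o\}-\delta$ for all points $o,x,y,z$. In that case $\partial\Gamma$ consists of the sequences with $\gp{x_i}{x_j}_o\to\infty$, where two sequences are identified if $\gp{x_i}{y_j}_o\to\infty$. For $\xi,\eta\in\partial\Gamma$, let $\gp\xi\eta_o$ be the supremum of $\liminf\gp{x_i}{y_j}_o$ over all representatives. The sets $\{\eta:\gp\xi\eta_o\ge R\}$ form a neighbourhood basis at $\xi$. A quasi-isometry between geodesic spaces preserves hyperbolicity and induces a homeomorphism of Gromov boundaries, whether or not the spaces are proper. See \cite[Chapter III.H]{BH} and \cite{Vai}.

A map $[0,\infty)\to\Gamma$ is an \emph{infinite unparameterized quasi-geodesic} if it becomes a quasi-isometric embedding after precomposition with a homeomorphism of $[0,\infty)$.

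\subsection{Sublinearly Morse geodesics}

As in \cite{QR,IZ}, a \emph{sublinear function} is a non-decreasing concave function $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$, and quasi-geodesics in $X$ are continuous.

\begin{definition}[$\kappa$-Morse rays]\label{def:morse}
A quasi-geodesic ray $b$ is \emph{$\kappa$-Morse} if there is a function $\mm_b$ such that $d(x,b)\le \mm_b(q,Q)\,\kappa(\|x\|)$ whenever $x$ lies on a $(q,Q)$-quasi-geodesic with endpoints on $b$.
\end{definition}

The points of $\partial_\kappa X$ are the $\kappa$-fellow travelling classes of $\kappa$-Morse quasi-geodesic rays. Each class contains exactly one geodesic ray from $\go$, and that ray is $\kappa$-Morse \cite[Lemma 3.5 and Proposition 3.10]{QR}. We therefore regard $\partial_\kappa X$ as the set of $\kappa$-Morse geodesic rays.

The topology is given by basic neighbourhoods $U_\kappa(b,r)$, for $r>0$. A class lies in $U_\kappa(b,r)$ if each of its $(q,Q)$-quasi-geodesics with $\mm_b(q,Q)\le r/(2\kappa(r))$ satisfies the inequality of Definition \ref{def:morse} out to radius $r$. We apply this only to the geodesic representative. Thus, for all large $r$,
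\begin{equation}\label{eq:nbhd}
c\in U_\kappa(b,r)\quad\Longrightarrow\quad d(c(r),b)\le\mm_b(1,0)\,\kappa(r).
\end{equation}

\subsection{CAT(0) cube complexes}

We refer to \cite{Sag,Che} for background. For sets of vertices $A,B$, let $\W(A|B)$ be the set of hyperplanes having all of $A$ on one side and all of $B$ on the other. We omit braces, as in $\W(w,x|y,z)$. The combinatorial distance between vertices is $d_1(x,y)=\#\W(x|y)$, and $d\le d_1\le\sqrt n\,d$. An edge path is a combinatorial geodesic exactly when it crosses no hyperplane twice.

The \emph{interval} $[x,y]$ is the set of vertices on combinatorial geodesics from $x$ to $y$. Equivalently, $w\in[x,y]$ when $\W(w|x,y)=\emptyset$. We say that the hyperplanes of $\W(x|y)$ \emph{cross} $[x,y]$. The \emph{median} $m(x,y,z)$ is the unique vertex which lies, for every hyperplane, on the same side as the majority of $x,y,z$. It belongs to $[x,y]\cap[y,z]\cap[x,z]$, and the majority rule gives
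\begin{align}
\W\big(z\,|\,m(x,y,z)\big)&=\W(z|x,y),\label{eq:median}\\
\W\big(m(x,y,z)\,|\,m(x,y,z')\big)&=\W(x|y)\cap\W(z|z').\label{eq:gate}
\end{align}

\begin{definition}[The projection]
Adjoin each hyperplane to one of its two open halfspaces, so that it partitions $X$ into two convex sides. For $x\in X$, let $p(x)$ be the vertex which lies on the same side of every hyperplane as $x$. For a geodesic ray $b$, write $b_t=p(b(t))$.
\end{definition}

Concretely, $p$ rounds the coordinates of $x$ in the smallest cube containing it, and the chosen sides break the ties. Hence $p$ fixes vertices and $d(x,p(x))\le\sqrt n/2$, so that
\begin{equation}\label{eq:lip}
d_1(p(x),p(y))\le\sqrt n\,d(x,y)+n.
\end{equation}
As the sides are convex, \emph{the map $t\mapsto b_t$ changes side at most once for each hyperplane}. In particular, $b_s\in[b_0,b_t]$ whenever $s\le t$.

\section{Collapsing the short sides of rectangles}\label{sec:graph}

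In this section we define $\Gamma$ and prove that it is hyperbolic. Unless stated otherwise, all points are vertices.

\begin{definition}[The graph $\Gamma$]\label{def:graph}
The vertex set of $\Gamma$ is $X^{(0)}$. Distinct vertices $x,y$ are adjacent if there are two intervals $I,J$, each crossed by every hyperplane of $\W(x|y)$, such that
\[ d_1(I,J)\ge d_1(x,y)-1. \]
\end{definition}

Taking $I=J=[x,y]$ shows that every edge of $X$ is an edge of $\Gamma$. So $\Gamma$ is connected, $\dG\le d_1$, and $p:X\to\Gamma$ is coarsely Lipschitz by \eqref{eq:lip}.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $\dG(x,y)\le1$ and $\W(x'|y')\subseteq\W(x|y)$, then $\dG(x',y')\le1$. Moreover, for any $x,y$ and any $w\in[x,y]$, we have $\dG(x,w)\le\dG(x,y)$.
\end{lemma}

\begin{proof}
For the first claim, use the same intervals $I,J$. By that claim and \eqref{eq:gate}, the map $z\mapsto m(x,w,z)$ is $1$-Lipschitz for $\dG$. It fixes $x$ and sends $y$ to $w$.
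\end{proof}

\begin{lemma}[Thin triangles]\label{lem:thin}
For all $x,y,z$, every $w\in[x,y]$ is within $\dG$-distance $1$ of $[x,z]\cup[y,z]$.
\end{lemma}

\begin{proof}
Let $u=m(x,z,w)\in[x,z]$ and $v=m(y,z,w)\in[y,z]$. No hyperplane separates $w$ from both $x$ and $y$, so \eqref{eq:median} gives
\[ \W(w|u)=\W(w,y|x,z),\qquad \W(w|v)=\W(w,x|y,z). \]
By symmetry, assume that $d_1(w,u)\le d_1(w,v)$. The intervals $[w,x]$ and $[y,z]$ are crossed by every hyperplane of the first set, and are separated by every hyperplane of the second. Hence $\dG(w,u)\le1$.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
For all $o,x,y$ and all $w\in[x,y]$, we have
\begin{align}
\dG(x,w)+\dG(w,y)&\le\dG(x,y)+3,\label{eq:additive}\\
\gp xy_o&\le\dG(o,w)+\tfrac32.\label{eq:product}
\end{align}
Furthermore, $\Gamma$ is $9$-hyperbolic.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:additive} fails. Both terms on its left are at most $\dG(x,y)$ by Lemma \ref{lem:mono}, so both are at least $4$. A $\Gamma$-geodesic from $x$ to $y$ therefore contains a vertex $z$ with
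\[ \dG(x,z)=\dG(x,w)-2,\qquad \dG(y,z)\le\dG(y,w)-2. \]
By Lemma \ref{lem:mono} and the triangle inequality, every vertex of $[x,z]\cup[y,z]$ is then at $\dG$-distance at least $2$ from $w$. This contradicts Lemma \ref{lem:thin} and proves \eqref{eq:additive}. Inequality \eqref{eq:product} follows, since $\gp xy_o\le\dG(o,w)+\gp xy_w$.

Now let $o,x,y,z$ be arbitrary and put $w=m(o,x,y)$. Applying \eqref{eq:additive} to $[o,x]$ and $[o,y]$ gives $\gp xy_o\ge\dG(o,w)-3$. By Lemma \ref{lem:thin} and \eqref{eq:product},
\[ \min\{\gp xz_o,\gp yz_o\}\le\dG(o,w)+\tfrac52\le\gp xy_o+\tfrac{11}2. \]
Moving arbitrary points of $\Gamma$ to nearest vertices changes each Gromov product by at most $\frac32$, so $\Gamma$ is $9$-hyperbolic.
\end{proof}

We close the section by showing that every edge of $\Gamma$ is a side of a rectangle of comparable height.

\begin{lemma}[Rectangles]\label{lem:rectangle}
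Let $x,y$ be adjacent in $\Gamma$, and let $r$ be an integer with $0\le r\le d_1(x,y)/2$. There are vertices $x',y'$ with $d_1(x,x')=r$ and
\[ \W(x|y)=\W(x'|y')=\W(x,x'|y,y'),\qquad \W(x|x')=\W(y|y')=\W(x,y|x',y'). \]
\end{lemma}

\begin{proof}
The intervals in Definition \ref{def:graph} satisfy $d_1(I,J)\ge2r-1$. So one of them, say $[u,v]$, is at combinatorial distance at least $r$ from $x$. Let $\bar x=m(u,v,x)$ and $\bar y=m(u,v,y)$. Choose $x'\in[x,\bar x]$ with $d_1(x,x')=r$, and put $y'=m(x',y,\bar y)$.

A hyperplane of $\W(x|y)$ separates $u$ from $v$. Hence it separates $x,\bar x$ from $y,\bar y$, and so it separates $x,x'$ from $y,y'$. Any other hyperplane has $x,y$ on the same side. Hence it has $\bar x,\bar y$ on the same side, and so it has $y'$ on the same side as $m(x',x,\bar x)=x'$. These two observations give all the stated equalities.
\end{proof}

\section{Mapping the sublinear boundary into the boundary of \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:embedding}

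We now prove parts (1) and (2) of Theorem \ref{thm:main}. The vertex $b_0=p(\go)$ is the same for all rays $b$. We base Gromov products there and write $|v|=\dG(b_0,v)$.

We first restate Definition \ref{def:morse} for edge paths. An edge path $v_0,\dots,v_L$ in $X$ is \emph{$K$-straight} if $d_1(v_i,v_j)\ge|i-j|/K$ for all $i,j$.

\begin{lemma}\label{lem:morse}
Let $b$ be a $\kappa$-Morse geodesic ray and let $K\ge1$. There is a constant $C$ with the following property. For every $t$ and every vertex $v$ on a $K$-straight path from $b_0$ to $b_t$, there is $s\geq 0$ such that $d(v,b(s))$ and $d_1(v,b_s)$ are at most $C\kappa(\|v\|)$.
\end{lemma}

\begin{proof}
Extend the path to $b(0)$ and $b(t)$ by segments of length at most $\sqrt n/2$. Parameterized by arc length, the result is a $(K\sqrt n,2\sqrt n)$-quasi-geodesic with endpoints on $b$. By Definition \ref{def:morse} and \eqref{eq:lip}, we may take $C=\sqrt n\,\mm_b(K\sqrt n,2\sqrt n)+n$.
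\end{proof}

The next proposition is the main step.

\begin{proposition}[Unboundedness]\label{prop:unbounded}
If $b$ is a $\kappa$-Morse geodesic ray, then $t\mapsto|b_t|$ is unbounded.
\end{proposition}

\begin{proof}
Suppose that $|b_t|\le N$ for all $t$, where $N\ge1$. Let $C$ be given by Lemma \ref{lem:morse} with $K=2N$. Write $T=d_1(b_0,b_t)$ and $D=C\kappa(2T+\sqrt n)$. Since $T\ge t-\sqrt n$ and $\kappa$ is sublinear, we can fix $t$ such that
\[ 4D<\lfloor T/(2N)\rfloor. \]

\emph{A large rectangle.} Take a path $b_0=z_0,z_1,\dots,z_M=b_t$ in $\Gamma$ with $M\le N$. Each hyperplane of $\W(b_0|b_t)$ belongs to one of the sets $\W(b_0,z_i|z_{i+1},b_t)$. So for some $i$ this set, which we call $\calA$, has $\ell\ge T/N$ elements. Put $y=m(b_0,z_{i+1},b_t)$ and $x=m(b_0,z_i,y)$. By \eqref{eq:median},
\[ \W(b_0|x)=\W(b_0|z_i,z_{i+1},b_t),\qquad \W(b_0|y)=\W(b_0|z_{i+1},b_t). \]
Thus $b_0,x,y,b_t$ lie in this order on a combinatorial geodesic, and $\W(x|y)=\calA\subseteq\W(z_i|z_{i+1})$. By Lemma \ref{lem:mono}, the vertices $x$ and $y$ are adjacent in $\Gamma$. Let $x',y'$ be given by Lemma \ref{lem:rectangle} with $r=\lfloor\ell/2\rfloor$, and note that $r>4D$.

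\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\fill[gray!15] (3,0) rectangle (7,2);
\draw (0,0)--(10,0);
\draw (3,0)--(3,2) (7,0)--(7,2);
\draw[very thick] (0,0)--(3,2)--(7,2)--(10,0);
\draw[red,thick,dashed] (5.7,-0.4)--(5.7,2.4) node[above] {$h$};
\draw[blue,thick,dashed] (2.6,0.7)--(7.4,0.7) node[right] {$k$};
\fill (0,0) circle (2pt) node[below] {$b_0$};
\fill (10,0) circle (2pt) node[below] {$b_t$};
\fill (3,0) circle (2pt) node[below] {$x$};
\fill (7,0) circle (2pt) node[below] {$y$};
\fill (3,2) circle (2pt) node[above] {$x'$};
\fill (7,2) circle (2pt) node[above] {$y'$};
\node at (1.2,1.25) {$\alpha_1$};
\node at (4.5,2.3) {$\alpha_2$};
\node at (8.8,1.25) {$\alpha_3$};
\end{tikzpicture}
\caption{Both paths from $b_0$ to $b_t$ are $2N$-straight, so the ray would have to enter all four quadrants of $h$ and $k$.}\label{fig:rectangle}
\end{figure}

\emph{Its corners are close to the ray.} Let $\alpha_1,\alpha_2,\alpha_3$ be combinatorial geodesics from $b_0$ to $x'$, from $x'$ to $y'$, and from $y'$ to $b_t$ (Figure \ref{fig:rectangle}). Their total length is at most $T+2r\le2T$. The path $\alpha_2$ crosses exactly the hyperplanes of $\calA$. These separate $b_0,x'$ from $y',b_t$, and so they separate $\alpha_1$ from $\alpha_3$. Therefore $\alpha_1\alpha_2$ and $\alpha_2\alpha_3$ are combinatorial geodesics, and $d_1(\alpha_1,\alpha_3)\ge T/N$. It follows that $\alpha_1\alpha_2\alpha_3$ is $2N$-straight. The same is true of the geodesic through $x$ and $y$. Each corner $v\in\{x,y,x',y'\}$ has $\|v\|\le2T+\sqrt n$, so Lemma \ref{lem:morse} gives a time $s(v)$ with $d_1(v,b_{s(v)})\le D$.

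\emph{The contradiction.} At most $4D<r\le\ell$ hyperplanes separate some corner $v$ from $b_{s(v)}$. Choose $h\in\W(x,x'|y,y')$ and $k\in\W(x,y|x',y')$ which are not among them. The four vertices $b_{s(v)}$ then realize all four choices of a side of $h$ and a side of $k$. But $s\mapsto b_s$ changes side at most once for $h$ and at most once for $k$, so it realizes at most three.
\end{proof}

\begin{corollary}\label{cor:quasigeodesic}
If $b$ is a $\kappa$-Morse geodesic ray, then $p\circ b$ can be reparameterized as a $(1,4n+5)$-quasi-geodesic ray in $\Gamma$.
\end{corollary}

\begin{proof}
For $s\le t$ we have $b_s\in[b_0,b_t]$. So Lemma \ref{lem:mono} and \eqref{eq:additive} give
\begin{equation}\label{eq:ray}
0\le|b_t|-|b_s|\le\dG(b_s,b_t)\le|b_t|-|b_s|+3.
\end{equation}
Also, $|b_t|\to\infty$ by Proposition \ref{prop:unbounded}, and $|b_{t+1}|\le|b_t|+2n$ by \eqref{eq:lip}. Interpolate $t\mapsto|b_t|$ linearly between integer times and add $t/(1+t)$. The result is a homeomorphism $F$ of $[0,\infty)$ such that $F(t)$ is within $2n+1$ of $|b_t|$. By \eqref{eq:ray}, the map $p\circ b\circ F^{-1}$ is a $(1,4n+5)$-quasi-geodesic.
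\end{proof}

This proves part (1) of Theorem \ref{thm:main}. By \eqref{eq:ray}, we have $\gp{b_s}{b_t}\ge|b_s|-\frac32$ for $s\le t$. Hence the sequence $(b_j)_{j\in\mathbb N}$ defines a point $\iota(b)\in\partial\Gamma$. The next two lemmas prove part (2).

\begin{lemma}[Injectivity]\label{lem:injective}
The map $\iota:\partial_\kappa X\to\partial\Gamma$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\iota(b)=\iota(c)$, and let $v_j=m(b_0,b_j,c_j)$. By \eqref{eq:product} we have $|v_j|\ge\gp{b_j}{c_j}-\frac32\to\infty$, so $\|v_j\|\to\infty$ by \eqref{eq:lip}. The vertex $v_j$ lies on a combinatorial geodesic from $b_0$ to $b_j$, and on one from $c_0=b_0$ to $c_j$. Lemma \ref{lem:morse} gives a constant $C$, independent of $j$, such that $v_j$ is within $C\kappa(\|v_j\|)$ of both $b$ and $c$. For fixed $t$ and large $j$, inequality \eqref{eq:convex} yields
\[ d(b(t),c(t))\le 4Ct\,\frac{\kappa(\|v_j\|)}{\|v_j\|}. \]
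The right side tends to $0$, so $b=c$.
\end{proof}

\begin{lemma}[Continuity]\label{lem:continuous}
The map $\iota:\partial_\kappa X\to\partial\Gamma$ is continuous.
\end{lemma}

\begin{proof}
Fix $b\in\partial_\kappa X$ and $R>0$, and choose $t$ with $|b_t|\ge2R+2n+6$. By \eqref{eq:nbhd}, and by \eqref{eq:convex} with $x=c(r)$, we can choose $r$ so large that every $c\in U_\kappa(b,r)$ satisfies
\[ d(b(t),c(t))\le 2t\,\mm_b(1,0)\,\frac{\kappa(r)}r\le1. \]
For such $c$ we have $\dG(b_t,c_t)\le2n$ by \eqref{eq:lip}. If $i,j\ge t$, then \eqref{eq:ray} gives
\[ \dG(b_i,c_j)\le\big(|b_i|-|b_t|+3\big)+2n+\big(|c_j|-|c_t|+3\big)\le|b_i|+|c_j|-2R. \]
Thus $\gp{\iota(b)}{\iota(c)}\ge R$ for every $c\in U_\kappa(b,r)$.
\end{proof}

\section{Right-angled Artin groups}\label{sec:raag}

It remains to prove the last sentence of Theorem \ref{thm:main}. The \emph{carrier} of a hyperplane is the union of the closed cubes which meet it. Hagen's \emph{contact graph} $\calC X$ \cite{Hag} has a vertex for each hyperplane, and two hyperplanes are adjacent when their carriers intersect. For each vertex $x$ of $X$, choose a hyperplane $\pi(x)$ whose carrier contains $x$.

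\begin{proposition}\label{prop:raag}
If $X$ is the universal cover of the Salvetti complex of a right-angled Artin group $G$, then $\pi:\Gamma\to\calC X$ is a quasi-isometry.
\end{proposition}

\begin{proof}
Adjacent vertices $x,y$ of $\Gamma$ lie in a common carrier. This is clear if $d_1(x,y)=1$, and otherwise it follows from Lemma \ref{lem:rectangle} with $r=1$. Hence $\pi$ is $2$-Lipschitz on vertices. Its image is $1$-dense, because a hyperplane is equal or adjacent to $\pi(x)$ for every vertex $x$ of its carrier.

The $1$-skeleton of $X$ is the standard Cayley graph of $G$. The vertex set of a carrier has the form $gH\cup gHa$. Here $a$ is a standard generator, and $H$ is generated by the other standard generators which commute with $a$. Let $x,y\in gH$, and join them by a path labelled by generators of $H$. Successive right translates of this path by $a$ bound strips of squares, so $\W(xa^j|ya^j)=\W(x|y)$ for all $j\ge0$. Since $d_1(x,xa^j)=j$, the distance between $[x,y]$ and $[xa^j,ya^j]$ tends to infinity. Thus $\dG(x,y)\le1$, and the vertex set of every carrier has $\dG$-diameter at most $3$. Following the carriers along a geodesic of $\calC X$, we obtain
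\[ \dG(x,y)\le3\,d_{\calC X}(\pi(x),\pi(y))+3 \]
for all vertices $x,y$ of $X$.
\end{proof}

The quasi-isometry $\pi$ takes quasi-geodesic rays to quasi-geodesic rays and induces a homeomorphism $\partial\Gamma\to\partial\calC X$. So parts (1) and (2) hold for $\pi\circ p:X\to\calC X$. This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{MQZ22}

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Che00]{Che} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem[CK00]{CK} C.~B. Croke and B.~Kleiner, \emph{Spaces with nonpositive curvature and their ideal boundaries}, Topology 39 (2000), 549--556.

\bibitem[CS15]{CS} R.~Charney and H.~Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. 8 (2015), 93--117.

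\bibitem[DZ22]{DZ} M.~G. Durham and A.~Zalloum, \emph{The geometry of genericity in mapping class groups and Teichm\"uller spaces via CAT(0) cube complexes}, arXiv:2207.06516.

\bibitem[Gen16]{GenCone} A.~Genevois, \emph{Coning-off CAT(0) cube complexes}, arXiv:1603.06513.

\bibitem[Gen17]{GenHyp} A.~Genevois, \emph{Hyperbolicities in CAT(0) cube complexes}, arXiv:1709.08843.

\bibitem[Hag14]{Hag} M.~F. Hagen, \emph{Weak hyperbolicity of cube complexes and quasi-arboreal groups}, J. Topol. 7 (2014), 385--418.

\bibitem[IZ23]{IZ} M.~Incerti-Medici and A.~Zalloum, \emph{Sublinearly Morse boundaries from the viewpoint of combinatorics}, Forum Math. 35 (2023), 1077--1103; arXiv:2101.01037.

\bibitem[KK14]{KK} S.-h. Kim and T.~Koberda, \emph{The geometry of the curve graph of a right-angled Artin group}, Internat. J. Algebra Comput. 24 (2014), 121--169.

\bibitem[MQZ22]{MQZ} D.~Murray, Y.~Qing and A.~Zalloum, \emph{Sublinearly Morse geodesics in CAT(0) spaces: lower divergence and hyperplane characterization}, Algebr. Geom. Topol. 22 (2022); arXiv:2008.09199.

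\bibitem[PSZ22]{PSZ} H.~Petyt, D.~Spriano and A.~Zalloum, \emph{Hyperbolic models for CAT(0) spaces}, arXiv:2207.14127.

\bibitem[PZ24]{PZ} H.~Petyt and A.~Zalloum, with D.~Spriano, \emph{Constructing metric spaces from systems of walls}, arXiv:2404.12057.

\bibitem[QR22]{QR} Y.~Qing and K.~Rafi, \emph{Sublinearly Morse boundary I: CAT(0) spaces}, with an appendix by Y.~Qing and G.~Tiozzo, Adv. Math. 404 (2022); arXiv:1909.02096.

\bibitem[Sag14]{Sag} M.~Sageev, \emph{CAT(0) cube complexes and groups}, in Geometric group theory, IAS/Park City Math. Ser. 21, Amer. Math. Soc., 2014, 7--54.

\bibitem[She22]{She} S.~Shepherd, \emph{A cubulation with no factor system}, arXiv preprint, 2022.

\bibitem[V\"ai05]{Vai} J.~V\"ais\"al\"a, \emph{Gromov hyperbolic spaces}, Expo. Math. 23 (2005), 187--231.

\bibitem[Ves23]{Vest} E.~Vest, \emph{Curtain characterization of sublinearly Morse geodesics in CAT(0) spaces}, arXiv:2309.02725.

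\bibitem[Zbi24]{Zb} S.~Zbinden, \emph{Hyperbolic spaces that detect all strongly-contracting directions}, arXiv:2404.12162.

\end{thebibliography}

\end{document}
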